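\documentclass{amsart}
\usepackage[a4paper,hmargin=2.9cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\Sg}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ptl}{\partial}
\newcommand{\escpr}[1]{\langle #1\rangle}
\newcommand{\hel}{\mathcal{H}}
\newcommand{\mon}{\mathcal{M}}
\newcommand{\pla}{\mathcal{P}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Stable surfaces in the sub-Riemannian Sol manifold]{The stable Bernstein problem in the sub-Riemannian Sol manifold}
\author{Claude}
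\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complete, orientable, stable area-stationary $C^2$ surfaces immersed in the sub-Riemannian group $E(1,1)$ of rigid motions of the Minkowski plane. Apart from one family of planes, those without singular points correspond to monotone curves in $\rr^3$, and all of them minimize area. Those with one singular curve correspond to the solutions of $|\theta'|\leq|\cos\theta|$. There is also a one-parameter family of helicoids with two singular curves. They are stable exactly up to a critical value of the parameter, and none of them minimizes area. These results answer three questions of Galli.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{stable Bernstein problem} in a contact sub-Riemannian $3$-manifold asks for all the complete surfaces that minimize area to second order under compactly supported deformations. No volume constraint is imposed.

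In the Heisenberg group $\mathbb{H}^1$ the problem was solved for $C^2$ surfaces by Hurtado, Ritor\'e and Rosales \cite{hrr}, see also \cite{bscv,dgnp,rr}. The solutions are the Euclidean planes and the surfaces congruent to $t=xy$. The last candidates to be discarded in their proof are helicoids with two singular curves, whose instability is only detected by moving these curves. Galli and Ritor\'e \cite{gr} treated $C^1$ surfaces without singular points. Stable surfaces in other Sasakian manifolds, also under a volume constraint, were studied by Rosales \cite{rosales} and by Hurtado and Rosales \cite{hr}.

For manifolds with pseudo-Hermitian torsion, Galli \cite{galli1} obtained the variational formulas and applied them to the roto-translation group. In \cite{galli2} he considered the group $E(1,1)$, which is the model of Sol geometry. He proved that three families of coordinate planes minimize area, and that certain surfaces with singular points are stable. He left open the classification and raised these questions, see \cite[Sect.~1 and 5.1]{galli2}:
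\begin{itemize}
\item[(Q1)] Is the regular set of a complete stable surface with a singular curve always foliated by sub-Riemannian geodesics?
\item[(Q2)] Are there other complete stable surfaces with empty singular set?
\item[(Q3)] Are the coordinate planes the only complete area-minimizing surfaces with empty singular set?
\end{itemize}

In this paper we solve the stable Bernstein problem for $C^2$ surfaces in $E(1,1)$. In the coordinates $(x,y,z)$ of Section~\ref{sec:prelim}, our main result (Theorem~\ref{th:main}) is the following.
\begin{quotation}
\emph{A complete, connected, oriented, area-stationary $C^2$ surface immersed in $E(1,1)$ is stable if and only if, up to a left translation, it is:}
\begin{itemize}
\item[(i)] \emph{the plane $z=0$, or a surface $\mon_\gamma$ given by
\[
x=a(\eps)+\tfrac12\,k(\eps)\,e^{z},\qquad y=b(\eps)+\tfrac12\,k(\eps)\,e^{-z},\qquad (\eps,z)\in\rr^2,
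\]
where $\gamma=(a,b,k)$ satisfies $a',b',k'\geq0$ and $a'+b'+k'=1$;}
\item[(ii)] \emph{the surface $\pla=\{x+e^zy=0\}$, which has one singular point;}
\item[(iii)] \emph{a surface $\Sg_\theta$ with one singular curve, determined by a function $\theta:\rr\to\rr$ with $|\theta'|\leq|\cos\theta|$; or}
\item[(iv)] \emph{a helicoid $\hel_\kappa$ with two singular curves and $0<\kappa\leq\kappa_*$.}
\end{itemize}
\end{quotation}
The constant $\kappa_*$ is defined by an explicit Hill operator, and $1\leq\kappa_*<\sqrt2$. Thus, unlike in $\mathbb{H}^1$, the solutions depend on arbitrary functions and some helicoids are stable. The helicoids seem to be new even as stationary surfaces: it is asserted in \cite[Sect.~4.2]{galli2} that two singular curves cannot occur, see Remark~\ref{re:galli}.

Concerning global minimization, Theorem~\ref{th:min} shows that:
\begin{quotation}
\emph{The surfaces in {\rm(i)} and {\rm(ii)} are area-minimizing. So is $\Sg_\theta$ when $\theta$ is monotone or $|\theta|\leq\pi/6$. No helicoid $\hel_\kappa$ is area-minimizing.}
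\end{quotation}
Hence (i) is the full list of the surfaces sought in (Q2) and (Q3), and the answer to (Q1) is negative even for area-minimizing surfaces. We do not know whether all the remaining surfaces $\Sg_\theta$ minimize area.

The proof has two parts. To show instability we use a second variation formula with a term along the singular curves, of the type found in \cite{hrr} and extended in \cite{galli1,hr}. As in \cite{hrr,hr}, our test fields move two singular curves, and are built from Jacobi fields multiplied by a function of the arc-length of these curves. To show stability we must control arbitrary variations. We do so by calibrating a neighborhood of any compact piece of the surface. The rulings on each side of a singular curve are extended to a field of extremals, and the two resulting calibrations are glued along a surface that bisects them. This is the equal angle condition of Cheng, Hwang and Yang \cite{chy}. A suitable bisecting surface exists when a linear equation along the singular curve has a positive solution. The same equation comes out of the second variation, and this is why the result is sharp.

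The paper is organized as follows. Section~\ref{sec:prelim} contains background material. In Section~\ref{sec:stationary} we describe the complete stationary surfaces. The second variation formula and the calibrations are obtained in Section~\ref{sec:variations}. We prove the classification in Section~\ref{sec:main}, and discuss area-minimizing surfaces in Section~\ref{sec:min}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The sub-Riemannian Sol manifold}

The group $G=E(1,1)$ is $\rr^3$ with the product
\[
(x,y,z)\,(x',y',z')=(x+e^zx',\,y+e^{-z}y',\,z+z').
\]
It is unimodular, and $\exp:\mathfrak g\to G$ is a diffeomorphism. The left-invariant fields
\[
X=\ptl_z,\qquad Y=\tfrac12\,(e^{-z}\ptl_y-e^z\ptl_x),\qquad T=\tfrac12\,(e^{-z}\ptl_y+e^z\ptl_x)
\]
satisfy $[X,Y]=-T$, $[X,T]=-Y$ and $[Y,T]=0$. We declare them orthonormal, and call \emph{horizontal} the vectors in the span of $X$ and $Y$. This is the structure in \cite{galli2} after rescaling $x$ and $y$. The dual coframe is
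\[
dz,\qquad \zeta=e^z\,dy-e^{-z}\,dx,\qquad\eta=e^z\,dy+e^{-z}\,dx,
\]
and we have $d\zeta=dz\wedge\eta$ and $d\eta=dz\wedge\zeta$. The automorphism $\Psi(x,y,z):=(y,x,-z)$ sends $(X,Y,T)$ to $(-X,-Y,T)$, so it is an isometry.

We will also use the coordinates $(z,p,q)$, where $p:=ye^z+xe^{-z}$ and $q:=ye^z-xe^{-z}$. In them
\[
X=\ptl_z+q\,\ptl_p+p\,\ptl_q,\qquad Y=\ptl_q,\qquad T=\ptl_p.
\]
For an angle $\theta$ we write $C:=\cos\theta$, $S:=\sin\theta$, and
\[
Z=Z_\theta:=CX+SY,\qquad W=W_\theta:=-SX+CY.
\]
For constant $\theta$ we have
\begin{equation}\label{eq:brackets}
[Z,W]=-T,\qquad [Z,T]=-C\,(SZ+CW),\qquad [W,T]=S\,(SZ+CW).
\end{equation}
If $\theta$ is a $C^1$ function on an open subset of $G$, then
\begin{equation}\label{eq:div}
\divv W_\theta=-Z_\theta(\theta).
\end{equation}

Tangent vectors will be identified with elements of $\mathfrak g$ by left translation. If $e_1,e_2$ are the partial derivatives of a map $(t_1,t_2)\mapsto G$, the Maurer--Cartan equation reads
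\begin{equation}\label{eq:mc}
\ptl_1e_2-\ptl_2e_1+[e_1,e_2]=0.
\end{equation}

\subsection{Lines and Jacobi fields}

A \emph{line} of angle $\theta$ is a curve $s\mapsto g\exp(sZ_\theta)$, with $g\in G$. It is a sub-Riemannian geodesic only when $CS=0$, see \cite[Sect.~3]{galli2}. If $C\neq0$ we can use $z$ as the parameter. Then, for some constants $a,b$ and for $k:=-\tan\theta$, the line is
\begin{equation}\label{eq:abk}
p=ae^{-z}+be^z+k,\quad q=be^z-ae^{-z},\qquad\text{that is,}\qquad x=a+\tfrac k2e^z,\quad y=b+\tfrac k2e^{-z}.
\end{equation}

Given $C^1$ maps $\Ga:I\to G$ and $\theta:I\to\rr$ on an open interval, consider the family of lines
\begin{equation}\label{eq:F}
F(\eps,s):=\Ga(\eps)\exp(sZ_{\theta(\eps)}),\qquad\mu:=\theta'(\eps).
\end{equation}
The field $V:=\ptl F/\ptl\eps$ satisfies $V_s=\mu W-[Z,V]$ by \eqref{eq:mc}. From \eqref{eq:brackets} we get
\begin{equation}\label{eq:jacobi}
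V=\alpha Z+v_sW+vT,\qquad v_{ss}=C^2v+\mu,\qquad\alpha_s=CSv.
\end{equation}
So $F$ is an immersion where $(v,v_s)\neq(0,0)$, with normal proportional to $vW-v_sT$. The quantity
\begin{equation}\label{eq:D}
D:=v_s^2-2\mu v-C^2v^2
\end{equation}
depends only on $\eps$. If $C\neq0$ then, since $\eta=dp-q\,dz$, we have
\begin{equation}\label{eq:vabk}
v=a'e^{-z}+b'e^z+k',\qquad k'=-\mu/C^2.
\end{equation}

To any solution $u$ of $u_{ss}=C^2u$ we associate the function $\psi[u]:=vu_s-v_su$. It satisfies
\begin{equation}\label{eq:psi}
\psi[u]_s=-\mu u.
\end{equation}

\subsection{Stationary, stable and area-minimizing surfaces}

Let $\Sg$ be an oriented $C^2$ surface without boundary immersed in $G$. Denote by $N$ its unit normal and by $N_h$ the horizontal part of $N$. The \emph{area} is $A(\Sg):=\int_\Sg|N_h|\,da$, where $da$ is the Riemannian area element. The \emph{singular set} is $\Sg_0:=\{N_h=0\}$. On $\Sg-\Sg_0$ we put $\nu_h:=N_h/|N_h|$. The horizontal tangent lines form there the \emph{characteristic line field}, which is $C^1$. Completeness refers to the induced Riemannian metric.

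A \emph{variation} is a $C^1$ map $(r,m)\mapsto\varphi_r(m)$ such that $\varphi_0$ is the given immersion and $\varphi_r=\varphi_0$ outside a compact set $K\subset\Sg$. We denote by $A(r)$ the area of $\varphi_r|_K$. The surface is \emph{area-stationary} if $A'(0)=0$ for all $C^2$ variations. It is \emph{stable} if, in addition, $A''(0)\geq0$ for all $C^2$ variations for which this derivative exists. We will use the following known facts.

\begin{theorem}[{\cite[Thm.~B, Sect.~3 and 7]{chmy}, \cite[Sect.~5]{galli1}, \cite[Sect.~3 and 4.1]{galli2}}]\label{th:structure}
Let $\Sg$ be an oriented $C^2$ surface immersed in $G$.
\begin{itemize}
\item[(i)] If $\Sg$ is area-stationary, then its characteristic curves are contained in lines.
\item[(ii)] Suppose that the characteristic curves are contained in lines. Then $\Sg_0$ consists of isolated points and $C^1$ curves, and the characteristic line field extends continuously across these curves. Moreover, $\Sg$ is area-stationary if and only if this field is orthogonal to the singular curves.
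\item[(iii)] If $\Sg$ is complete, connected and area-stationary, and has an isolated singular point, then it is a left translate of $\pla=\{x+e^zy=0\}$, the union of the lines through the identity.
\end{itemize}
\end{theorem}

The \emph{perimeter} $P(\Om,O)$ of a set $\Om$ in an open set $O$ is the supremum of $\int_\Om\divv\sigma$ over the horizontal $C^1$ fields with $|\sigma|\leq1$ and compact support in $O$. A properly embedded surface $\Sg=\ptl\Om$ is \emph{area-minimizing} if $P(\Om,O)\leq P(\Om',O)$ whenever $\Om\triangle\Om'\Subset O\Subset G$. Such a surface is stable. If $N$ points out of $\Om$, and $\sigma$ is any horizontal $C^1$ field with $|\sigma|\leq1$, then
\begin{equation}\label{eq:gg}
P(\Om',O)-P(\Om,O)\geq\int_G(1_{\Om'}-1_\Om)\divv\sigma-\int_{\Sg\cap O}\big(|N_h|-\escpr{\sigma,N}\big)\,da.
\end{equation}
This follows from the divergence theorem for $\chi\sigma$, where $\chi\in C^\infty_0(O)$ takes values in $[0,1]$ and equals $1$ near the closure of $\Om\triangle\Om'$.

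\section{Complete stationary surfaces}\label{sec:stationary}

\subsection{The general case}

We first show that the rulings provide global coordinates.

\begin{lemma}\label{lem:param}
Let $\Sg$ be a complete, connected, oriented, area-stationary $C^2$ surface without isolated singular points. Then its universal cover is parameterized by a $C^1$ immersion $F:I\times\rr\to G$ as in \eqref{eq:F}. The singular set is $\{v=0\}$. If it is not empty, we can assume that $I=\rr$ and that $\Ga$ is a singular curve with $\Ga'=W_\theta$.
\end{lemma}

\begin{proof}
Replace $\Sg$ by its universal cover. By Theorem~\ref{th:structure} the characteristic line field is spanned by a continuous unit field $Z_\theta$. Its integral curves cross $\Sg_0$ at isolated times, so they are lines. By completeness they define a continuous flow on $\Sg$.

Take a transversal $C^1$ arc in $\Sg-\Sg_0$ and the associated map \eqref{eq:F}. We claim that $v$ has no double zeros. At regular points this holds because the field is $C^1$ there, provided it holds at the previous crossings with $\Sg_0$. So let a fixed line of the family, of angle $\theta$, meet a singular curve at $s=s_0$. Near that point let $\tilde Z,\tilde W$ be the $C^1$ tangent fields with horizontal parts $Z_\theta,W_\theta$. The restriction of $\eta$ to $\Sg$ vanishes along the singular curve, which is tangent to $\tilde W$ at the point. Hence $1=d\eta(\tilde Z,\tilde W)=\tilde Z(\eta(\tilde W))$ there. Since $V$ is tangent to $\Sg$, along the line we have
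\[
v=v_s\,\eta(\tilde W)=v_s\,\big(s-s_0+o(s-s_0)\big).
\]
As $v$ is analytic in $s$ and not identically zero, its zero at $s_0$ is simple.

It follows that $\theta$ and the flow are $C^1$ on $\Sg$. The flow is a free and proper action of $\rr$, because $\exp$ is a diffeomorphism. So $\Sg$ is a principal $\rr$-bundle over an open interval, and a $C^1$ section gives $F$.

A component of $\{v=0\}$ is a graph over an open interval $I'\subseteq I$. It is closed in $\Sg$, so both of its ends have infinite length. By orthogonality its velocity is $v_sW$, and its speed is $\sqrt D$ by \eqref{eq:D}. Since $D$ is continuous on $I$ we deduce $I'=I$. It remains to take this curve as $\Ga$, with its arc-length parameter oriented so that $v_s=1$.
\end{proof}

\begin{example}\label{ex:mon}
Let $\gamma=(a,b,k):\rr\to\rr^3$ be a $C^1$ curve with $a',b',k'\geq0$ and $a'+b'+k'=1$. We denote by $\mon_\gamma$ the union of the corresponding lines \eqref{eq:abk}. For fixed $z$ we have $\ptl p/\ptl\eps=v\geq e^{-|z|}$. So $\mon_\gamma$ is an entire graph $q=f(z,p)$ without singular points.
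\end{example}

\subsection{The surfaces $\Sg_\theta$ and the helicoids $\hel_\kappa$}

If $\Ga'=W_\theta$ then \eqref{eq:jacobi} gives
\begin{equation}\label{eq:vsing}
v=\frac{\sinh(Cs)}{C}+\mu\,\frac{\cosh(Cs)-1}{C^2}.
\end{equation}
Here and below, such expressions are extended by continuity to $C=0$. The function \eqref{eq:vsing} has a zero $s\neq0$ if and only if $|\mu|>|C|$.

\begin{example}\label{ex:sigma}
Let $\theta\in C^1(\rr)$ satisfy $|\theta'|\leq|\cos\theta|$, and let $\Ga$ solve $\Ga'=W_\theta$ with $\Ga(0)=(0,0,0)$. We denote by $\Sg_\theta$ the surface \eqref{eq:F}. Its singular set is $\Ga$.

If $\cos\theta$ vanishes somewhere then $\theta$ is constant, and $\Sg_\theta=\{p=0\}$. Otherwise, after changing $(\eps,s,\theta)$ to $(-\eps,-s,\theta+\pi)$ if necessary, we will assume $|\theta|<\pi/2$. Put $h:=\mu/C\in[-1,1]$ and $z_0:=z\circ\Ga$. Since $Cs=z-z_0$, equations \eqref{eq:vabk} and \eqref{eq:vsing} yield
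\begin{equation}\label{eq:absing}
a'=-\frac{(1-h)\,e^{z_0}}{2C}\leq0,\qquad b'=\frac{(1+h)\,e^{-z_0}}{2C}\geq0,\qquad k'=-\frac hC.
\end{equation}
In particular $b'-a'\geq e^{-|z_0|}$.

We claim that $b-a$ maps $\rr$ onto $\rr$. Suppose that it is bounded as $\eps\to+\infty$. As $z_0'=-S$ is bounded, we get $z_0\to\pm\infty$, and then $1\mp h$ is integrable near $+\infty$. But $h=(\operatorname{artanh}S)'$, so that $z_0'\to\mp1$, a contradiction. The other end is treated in the same way. Thus $\eps\mapsto q=be^z-ae^{-z}$ is a diffeomorphism of $\rr$ for any $z$, and $\Sg_\theta$ is an entire graph $p=f(z,q)$.
\end{example}

The surfaces $\mon_\gamma$ and $\Sg_\theta$ are $C^2$ if $\gamma$ and $\theta$ are $C^2$. From now on we only consider those of class $C^2$. They are area-stationary by Theorem~\ref{th:structure}.

\begin{example}\label{ex:hel}
Given $\kappa>0$, define $\theta(\eps)$ and $\tau(\eps)$ by
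\[
\theta'=\mu=\sqrt{\kappa^2+\cos^2\theta},\qquad\tau'=-\frac1{\mu+\kappa},\qquad\theta(0)=\tau(0)=0.
\]
The \emph{helicoid} $\hel_\kappa$ is the surface $F(\eps,s):=\exp(\tau T)\exp(sZ_\theta)$, with $(\eps,s)\in\rr^2$. From \eqref{eq:jacobi} we obtain
\begin{equation}\label{eq:vhel}
v=\frac{\kappa\cosh(Cs)-\mu}{C^2},\qquad C\alpha=S\,(v_s-\mu s).
\end{equation}
So $F$ is a smooth immersion with two singular curves $s=\pm\ell(\eps)$, where $\ell>0$ is given by
\begin{equation}\label{eq:ell}
\frac{\sinh(C\ell)}C=\frac1\kappa,\qquad\cosh(C\ell)=\frac\mu\kappa.
\end{equation}
On them $v_s=\pm1$. Differentiating $\sinh(C\ell)=C/\kappa$ we get $(C\ell)'=-S$, and so $\ell'+\alpha(\eps,\ell)=0$. Since $\alpha$ is odd in $s$, the singular curves have velocity $\pm W$. Hence $\hel_\kappa$ is area-stationary.

When $C\neq0$ the rulings have $a=b=(\tau+\tan\theta)/2$. It follows that $p-q\tanh(z/2)=\tau(\eps)$ along every ruling. As $\tau$ is a diffeomorphism of $\rr$, the helicoid is properly embedded.
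\end{example}

\begin{theorem}\label{th:stationary}
A complete, connected, oriented, area-stationary $C^2$ surface with a singular curve is a left translate of a surface $\Sg_\theta$ or of a helicoid $\hel_\kappa$.
\end{theorem}

\begin{proof}
There are no isolated singular points by Theorem~\ref{th:structure} (iii). Take $F$ as in Lemma~\ref{lem:param}. If $|\mu|\leq|C|$ everywhere, we obtain $\Sg_\theta$.

Otherwise, let $J$ be a component of $\{|\mu|>|C|\}$. Over $J$ there is a second singular curve $s=s_1(\eps)$ of class $C^1$, along which $v_s=-1$ by \eqref{eq:D}. The function $t:=Cs_1/2$ satisfies $\mu\tanh t=-C$. The zeros of $C$ in $J$ are isolated since $\mu\neq0$. Away from them, orthogonality and \eqref{eq:jacobi} give
\[
s_1'=-\alpha(\eps,s_1)=-CS\int_0^{s_1}v\,ds=\frac SC\,(2+\mu s_1).
\]
So $t'=S$, and
\[
\Big(\frac C{\sinh t}\Big)'=-\frac{S\,(\mu\sinh t+C\cosh t)}{\sinh^2t}=0.
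\]
The continuous function $\mu^2-C^2=C^2/\sinh^2t$ is therefore a constant $\kappa^2>0$ on $J$. This forces $J=\rr$. After changing $(\eps,s,\theta)$ to $(-\eps,-s,\theta+\pi)$ if necessary, we have $\theta'=\sqrt{\kappa^2+\cos^2\theta}$. This determines $\Ga$ up to a left translation and a shift of $\eps$. The curve $s=\ell$ in $\hel_\kappa$ solves the same equations, so we obtain $\hel_\kappa$. In both cases $F$ is injective and the covering is trivial.
\end{proof}

\begin{remark}\label{re:galli}
In \cite[Sect.~4.2]{galli2} it is stated that a complete area-stationary surface has at most one singular curve, and that every horizontal curve is the singular set of such a surface. Both statements need the restriction $|\theta'|\leq|\cos\theta|$, because otherwise \eqref{eq:vsing} has a second zero.
\end{remark}

\section{Variations and calibrations near singular curves}\label{sec:variations}

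\subsection{A second variation formula}

Related formulas appear in \cite{hrr,galli1,hr}. We give a direct proof for the variations that we need. A dot denotes the derivative with respect to $\eps$ along a singular curve.

\begin{proposition}\label{prop:second}
Let $F$ as in \eqref{eq:F} parameterize an area-stationary surface, and let $U=gW+uT$, where $g,u$ are $C^1$ functions with compact support. Assume one of these conditions:
\begin{itemize}
\item[(a)] $v\neq0$ on the support of $U$;
\item[(b)] $F$ and $U$ are smooth, and $|v_s|=1$ and $g=u_s$ on the singular curves.
\end{itemize}
Put $d_1:=g_s-C^2u$ and $d_2:=u_s-g$. Then the variation $\varphi_r:=F\exp(rU)$ satisfies
\begin{equation}\label{eq:second}
\begin{split}
A''(0)={}&\iint\Big\{\frac{(vd_1-v_sd_2)^2}{|v|}-\sgn(v)\,\mu\,(ud_1-gd_2)\Big\}\,d\eps\,ds\\
&+2\int_{\{v=0\}}\big(\dot u^2+S^2u^2-\mu v_s\,ug\big)\,d\eps.
\end{split}
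\end{equation}
\end{proposition}

\begin{proof}
Let $e:=\ptl_\eps\varphi_r$ and $f:=\ptl_s\varphi_r$. As $\ptl_r\varphi_r=U$, equations \eqref{eq:mc} and \eqref{eq:brackets} give
\begin{equation}\label{eq:f}
f=Z+r\,(-CSu\,Z+d_1W+d_2T)+O(r^2).
\end{equation}
In the same way, the image under $\varphi_r$ of a singular curve has velocity $\hat e=v_sW+r\,(\dot U+v_s[W,U])+O(r^2)$. Hence
\begin{equation}\label{eq:e}
\escpr{\hat e,Z}=r\,(v_sS^2u-\mu g)+O(r^2),\qquad\eta(\hat e)=r\dot u+O(r^2).
\end{equation}
The area density is $|\eta(e)f_h-\eta(f)e_h|=\sqrt{m^2+n^2}$, where
\begin{align*}
m&:=\eta(e)\escpr{f,Z}-\eta(f)\escpr{e,Z}=v+rm_1+O(r^2),\\
n&:=\eta(e)\escpr{f,W}-\eta(f)\escpr{e,W}=rn_1+O(r^2),\qquad n_1=vd_1-v_sd_2.
\end{align*}
These expansions can be differentiated in $r$. Our hypotheses imply $n_1=O(|v|)$. On a singular curve $e-\hat e$ is a multiple of $f$, so that $m_1=\dot u$ there.

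For small $r$ we have $m\neq0$ almost everywhere, and
\[
A'(r)=\iint\frac{mm_r+nn_r}{\sqrt{m^2+n^2}}\,d\eps\,ds.
\]
Fix a large constant $M$. Where $|v|\geq M|r|$ we have $n/m=O(r)$. The remaining set has measure $O(r)$, and on it $n_r=O(r)$, $n=O(r^2)$ and $|m_s|\geq1/2$. Moreover $m/\sqrt{m^2+n^2}$ differs from $\sgn(m)$ by at most $\min\{1,n^2/m^2\}$, whose integral is then $O(r^2)$. By dominated convergence,
\[
A'(r)=\iint\sgn(m)\,m_r+r\iint\frac{n_1^2}{|v|}+o(r).
\]
The signs of $m$ and $v$ differ only between a singular curve and the nearby curve $m=0$. This band has width $|r\dot u|+O(r^2)$ in the variable $s$. Therefore
\[
\iint\sgn(m)\,m_r=\iint\sgn(v)\,m_r+2r\int_{\{v=0\}}\dot u^2\,d\eps+o(r).
\]

To compute the first term on the right, consider the form $\omega:=\eta\wedge(C\,dz+S\zeta)$ on $G\times\rr$, where $\theta$ is the last coordinate. It satisfies $d\omega=d\theta\wedge\eta\wedge(-S\,dz+C\zeta)$. We pull it back by $(\varphi_r(\eps,s),\theta(\eps))$. Then $\omega(\ptl_\eps,\ptl_s)=m$, $\omega(\ptl_r,\cdot)=u\,(C\,dz+S\zeta)$ and, by \eqref{eq:f},
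\[
d\omega(\ptl_r,\ptl_\eps,\ptl_s)=-\mu\,\big(u\escpr{f,W}-g\,\eta(f)\big)=-r\mu\,(ud_1-gd_2)+O(r^2).
\]
Stokes' theorem on the products of $[0,r]$ with the components of $\{v\neq0\}$ gives
\[
\iint\sgn(v)\,m_r=-r\iint\sgn(v)\,\mu\,(ud_1-gd_2)+2\int_{\{v=0\}}v_s\,u\,\escpr{\hat e,Z}\,d\eps+O(r^2).
\]
We substitute \eqref{eq:e}, divide $A'(r)$ by $r$, and let $r\to0$.
\end{proof}

\subsection{Calibrations}

Let $\Sg$ be a connected, properly embedded, oriented $C^2$ surface, and $O\subseteq G$ an open set. A \emph{calibration} of $\Sg$ in $O$ is a measurable horizontal field $\sigma$ on $O$ such that $|\sigma|\leq1$, $\divv\sigma=0$ in the sense of distributions, and $\sigma$ is continuous and equal to $\nu_h$ at the points of $(\Sg-\Sg_0)\cap O$. The next lemma is standard, see \cite{rr,bscv} for $\mathbb{H}^1$.

\begin{lemma}\label{lem:cal}
If $\Sg$ has a calibration in $O$, then any variation supported in $\Sg\cap O$ satisfies $A(r)\geq A(0)$ for small $r$. If $O=G$, then $\Sg$ is area-minimizing.
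\end{lemma}

\begin{proof}
Average the left translates of $\sigma$ against a smooth approximate identity. On any $O'\Subset O$ we get smooth horizontal fields $\sigma_j$ with $|\sigma_j|\leq1$ and $\divv\sigma_j=0$. They satisfy $\escpr{\sigma_j,N}\to|N_h|$ at every point of $\Sg\cap O'$. For small $r$ the flux of $\sigma_j$ through $\varphi_r|_K$ does not depend on $r$. It is at most $A(r)$, and it tends to $A(0)$ as $j\to\infty$. The last assertion follows from \eqref{eq:gg}.
\end{proof}

We now obtain our criterion for stability.

\begin{proposition}\label{prop:local}
Let $\Sg$ be a surface $\Sg_\theta$ or $\hel_\kappa$, and let $K\subset F([-L,L]\times\rr)$ be compact. Suppose that for each component $\Sg_j$ of $\Sg-\Sg_0$ we have a solution $u_j$ of $u_{ss}=C^2u$, with initial data of class $C^1$ in $\eps$, such that $\psi[u_j]\neq0$ on the closure of $\Sg_j$. Along each singular curve let $\Lambda$ be the mean of the two values of $(u_j)_s/u_j$ given by the adjacent components. If, for each singular curve, the equation
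\begin{equation}\label{eq:hill}
\ddot\rho=(S^2-\mu v_s\Lambda)\,\rho
\end{equation}
has a positive solution on $[-L,L]$, then $\Sg$ has a calibration in a neighborhood of $K$.
\end{proposition}

\begin{proof}
We may assume that $K=F([-L,L]\times[-L',L'])$ with $L'$ large. On the singular curves $v_s=\pm1$ and $\psi[u_j]=-v_su_j$, so $\Lambda$ is well defined. Consider the $C^1$ maps
\[
F_j(\eps,s,t):=F(\eps,0)\,\exp\big(t\,(u_j)_s(\eps,0)\,W+t\,u_j(\eps,0)\,T\big)\exp(sZ).
\]
The angle of the lines does not depend on $t$. By \eqref{eq:jacobi}, at $t=0$ the vector $\ptl_tF_j$ equals $(u_j)_sW+u_jT$ modulo $Z$. So the Jacobian of $F_j$ at $t=0$ is $\pm\psi[u_j]$. Since $F$ is an embedding, $F_j$ provides coordinates in a neighborhood of $K\cap\overline\Sg_j$. There we define the $C^1$ function $\theta_j:=\theta(\eps)$. It is constant along the lines of $F_j$, so $\divv W_{\theta_j}=0$ by \eqref{eq:div}. Along a singular curve, the equalities $V(\theta_j)=\mu$ and $\ptl_t\theta_j=0$ give
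\begin{equation}\label{eq:dtheta}
Z(\theta_j)=0,\qquad W(\theta_j)=\mu v_s,\qquad T(\theta_j)=-\mu v_s\,(u_j)_s/u_j.
\end{equation}

Let $\Ga$ be a singular curve, lying between $\Sg_i$ and $\Sg_j$, and put $\vartheta:=(\theta_i+\theta_j)/2$. Then $\Ga$ is an integral curve of the $C^1$ field $B:=v_sW_\vartheta$, where $v_s=\pm1$ is the constant value along $\Ga$. Let $\Xi=\xi Z+\beta W+\rho T$ be a field along $\Ga$ transported by the flow of $B$. By \eqref{eq:mc} we have
\[
\dot\Xi+v_s[W,\Xi]=-v_s\,\Xi(\vartheta)\,Z.
\]
Using \eqref{eq:brackets} and \eqref{eq:dtheta}, the components of this equation along $T$ and $Z$ are
\[
\dot\rho+v_s\xi=0,\qquad\dot\xi-\mu\beta+v_sS^2\rho=-\mu\beta+\mu\Lambda\rho.
\]
Hence $\rho$ solves \eqref{eq:hill}, and any solution of \eqref{eq:hill} arises in this way.

Choose $\Xi$ with $\rho>0$ on $[-L,L]$, and apply the flow of $B$ to a short arc tangent to $\Xi(0)$. We obtain a $C^1$ surface $\Pi_\Ga$ that contains a neighborhood of $\Ga([-L,L])$ in $\Ga$. It is transversal to $\Sg$ there because $\rho\neq0$. It is also tangent to $W_{\theta_i}+W_{\theta_j}$, which is a multiple of $B$.

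By transversality, the surfaces $\Pi_\Ga$ cut a thin neighborhood $O$ of $K$ into disjoint open sets $O_j\supset O\cap\Sg_j$, each contained in the domain of $\theta_j$. Define $\sigma:=\pm W_{\theta_j}$ on $O_j$, with the sign of $v$ on $\Sg_j$. For a suitable orientation of $\Sg$ we have $\nu_h=\sgn(v)W=\sigma$. The jump of $\sigma$ across $\Pi_\Ga$ is $\pm(W_{\theta_i}+W_{\theta_j})$, which has no normal component. So $\divv\sigma=0$ in $O$.
\end{proof}

Global calibrations will come from the projection $\pi(x,y,z):=(\xi,w)=(2y,e^{-z})$ onto the Euclidean half-plane $\{w>0\}$. It sends $X$ to $-w\,\ptl_w$ and $Y$ to $w\,\ptl_\xi$. Hence a field $\sigma_1X+\sigma_2Y$ with coefficients independent of $x$ is divergence free if and only if $\ptl_w\sigma_1=\ptl_\xi\sigma_2$. In particular, any $1$-Lipschitz function $\phi(\xi,w)$ defines a divergence free field
\[
\sigma_\phi:=\phi_\xi X+\phi_wY,\qquad|\sigma_\phi|\leq1.
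\]

\begin{lemma}\label{lem:graph}
A properly embedded area-stationary $C^2$ graph $x=f(\xi,w)$ over a convex open subset $R$ of the half-plane is area-minimizing.
\end{lemma}

\begin{proof}
Extend $\nu_h$ to $\pi^{-1}(R)$ by translations in $x$. The singular set has measure zero. So the vanishing of the first variation for the graphs of $f+r\chi$, with $\chi\in C_0^\infty(R)$, says that this extension is weakly divergence free. Since $R$ is convex, the extension equals $\sigma_\phi$ for a $1$-Lipschitz function $\phi$ on $R$. We extend $\phi$ to a $1$-Lipschitz function on the half-plane and apply Lemma~\ref{lem:cal}.
\end{proof}

\section{Classification of stable surfaces}\label{sec:main}

We begin with the surfaces having empty singular set.

\begin{proposition}\label{prop:regular}
For a complete, connected, oriented, area-stationary $C^2$ surface $\Sg$ with $\Sg_0=\emptyset$, the following are equivalent:
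\begin{itemize}
\item[(i)] $\Sg$ is stable;
\item[(ii)] $\Sg$ is a plane $z=\text{constant}$ or a surface $\mon_\gamma$;
\item[(iii)] $\Sg$ is properly embedded and area-minimizing.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $\Sg$ is stable. Take $F$ as in Lemma~\ref{lem:param}, with $\eps$ oriented so that $v>0$. We first prove that $\mu\leq0$.

Assume $\mu(\eps_0)>0$, and work on the line $\eps=\eps_0$. As $v_{ss}\geq\mu$, the function $v$ has a minimum, which we place at $s=0$. Let $\psi:=\psi[\sinh(Cs)/C]$. By \eqref{eq:psi},
\[
\psi=v(0)-\mu\,\frac{\cosh(Cs)-1}{C^2},\qquad\Big(\frac{\psi_s}v\Big)_s+\frac{\mu\psi}{v^2}=0.
\]
This solution has two zeros. By Sturm theory there is $\phi\in C_0^\infty(\rr)$ with $\int(\phi_s^2/v-\mu\phi^2/v^2)\,ds<0$. Take $u=0$ and $g=\chi(\eps)\,\phi(s)/v(\eps_0,s)$, where $\chi\neq0$ is supported close to $\eps_0$. Then \eqref{eq:second} gives
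\[
A''(0)=\iint\Big(\frac{(vg)_s^2}{v}-\mu g^2\Big)\,d\eps\,ds<0.
\]
The map $F$ is injective near a compact segment of a line, so this is a variation of $\Sg$ itself. On the regular set $A''(0)$ depends continuously on $U:\Sg\to\mathfrak g$ in the $C^1$ topology. Thus we can replace $U$ by a $C^2$ map, and we contradict stability.

Next, $v_{ss}\geq0$. Indeed, $v_{ss}$ solves $y_{ss}=C^2y$. If it were negative at some point, it would stay below a negative constant on a half-line, and $v$ would become negative. Therefore
\[
-v(\eps,0)\cos^2\theta\leq\theta'\leq0,
\]
so that $\cos\theta$ vanishes either identically or nowhere.

In the first case $v$ is positive and affine in $s$, hence $v_s=0$. The tangent planes are spanned by $Y$ and $T$, and $\Sg$ is a plane $z=\text{constant}$. In the second case \eqref{eq:vabk} gives $a',b',k'\geq0$, and we can choose $\eps$ so that $a'+b'+k'=1$. The curve $z=0$ on the surface then has bounded speed, so $I=\rr$ by completeness. Thus $\Sg=\mon_\gamma$, which proves (ii).

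The planes $z=\text{constant}$ are calibrated by $X$. Consider now $\mon_\gamma=\ptl\Om$, where $\Om=\{q<f(z,p)\}$. Regard the angle $\theta\in(-\pi/2,\pi/2)$ of the rulings as a $C^1$ function of $(z,p)$, and so as a function on $G$. It is constant along the rulings, that is, $\theta_z+f\theta_p=0$. Also $\theta_p=\mu/v\leq0$. By \eqref{eq:div},
\[
\divv W_\theta=-C\,(\theta_z+q\,\theta_p)=-C\,\theta_p\,(q-f).
\]
This is nonpositive in $\Om$ and nonnegative outside $\Om$. Since $W_\theta=\nu_h$ on $\mon_\gamma$, inequality \eqref{eq:gg} proves (iii). Finally, (iii) implies (i).
\end{proof}

To analyze the helicoids, we take $\theta$ and $\mu$ as in Example~\ref{ex:hel} and define
\begin{equation}\label{eq:I}
\mathcal I_\kappa(\rho):=\int_\rr\Big\{\dot\rho^2+\Big(S^2-\frac{\mu\,(\mu-|C|)}2\Big)\rho^2\Big\}\,d\eps,\qquad\rho\in C^\infty_0(\rr).
\end{equation}

\begin{proposition}\label{prop:hel}
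If $\mathcal I_\kappa\geq0$, then $\hel_\kappa$ has a calibration in a neighborhood of any compact subset. Otherwise $\hel_\kappa$ has a smooth variation with $A''(0)<0$.
\end{proposition}

\begin{proof}
Let $c(\eps)\leq|C|$ be a smooth function uniformly close to $|C|$. On the two outer components $|s|>\ell$ we write $t:=|s|-\ell$. We will use these solutions of $u_{ss}=C^2u$:
\[
u^0:=\kappa\,\frac{\sinh(Cs)}C,\qquad u^1:=\cosh(Ct)-c\,\frac{\sinh(Ct)}C.
\]
At $s=\ell$ we have $u^0=u^1=1$, $u^0_s=\mu$ and $u^1_s=-c$, by \eqref{eq:ell}.

Suppose that $\mathcal I_\kappa\geq0$. We use $u^0$ on the middle component and $u^1$ on the outer ones. From \eqref{eq:psi} we get $\psi[u^0]\leq\kappa\,v(\eps,0)<0$. Since $u^1>0$ for $t\geq0$, we also get $|\psi[u^1]|\geq1$ there. On both singular curves \eqref{eq:hill} becomes
\[
\ddot\rho=\big(S^2-\tfrac12\,\mu\,(\mu-c)\big)\,\rho.
\]
For $c=|C|$, the solution with $\rho(-L-1)=0$ and $\dot\rho(-L-1)=1$ has no further zeros, because $\mathcal I_\kappa\geq0$. It remains positive on $[-L,L]$ when $c$ is close to $|C|$. So Proposition~\ref{prop:local} applies.

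Suppose now that $\mathcal I_\kappa(\rho)<0$. Fix a smooth function $\chi$ with $\chi=1$ on $(-\infty,1/2]$ and $\chi=0$ on $[1,\infty)$. For $0<\delta<1$ and $R>2$ put $\chi_1(t):=\chi(t/R)$ and $\chi_2(t):=\chi(t/\delta)$. For $s\geq\ell$ let
\[
u^2:=u^0-u^1=(\mu+c)\,\frac{\sinh(Ct)}C.
\]
We define
\[
(u,g):=\begin{cases}\rho\,(u^0,u^0_s),&0\leq s\leq\ell,\\
\rho\,\chi_1\,(u^1,u^1_s)+\rho\,\chi_2\,(u^2,u^2_s),&s\geq\ell,\end{cases}
\]
and extend $u$ as an odd function of $s$ and $g$ as an even one. These functions satisfy condition (b) in Proposition~\ref{prop:second}. The two halves $s\geq0$ and $s\leq0$ contribute equally to \eqref{eq:second}.

On the middle component $d_1=d_2=0$. For $s\geq\ell$ we have $v>0$, and
\begin{align*}
vd_1-v_sd_2&=\rho\,\big(\chi_1'\,\psi[u^1]+\chi_2'\,\psi[u^2]\big),\\
ud_1-gd_2&=\rho^2\chi_2'\,(u^1u^2_s-u^1_su^2)=\rho^2\chi_2'\,(\mu+c).
\end{align*}
The singular curve $s=\ell$ contributes $2\int(\dot\rho^2+S^2\rho^2-\mu^2\rho^2)\,d\eps$. Since $\int\chi_2'\,dt=-1$, we obtain
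\begin{equation}\label{eq:test}
\frac{A''(0)}4=\int\Big\{\dot\rho^2+\Big(S^2-\frac{\mu(\mu-c)}2\Big)\rho^2\Big\}\,d\eps+\frac12\sum_{i=1}^2\iint_{t>0}\frac{\rho^2\,(\chi_i')^2\,\psi[u^i]^2}v\,d\eps\,dt.
\end{equation}
Note that $v\geq t+\mu t^2/2$. As $\psi[u^2]=O(t^2)$, the term $i=2$ is $O(\delta^2)$. For $c=|C|$ we have $u^1=e^{-|C|t}$ and $|\psi[u^1]|\leq1+\mu t$, so the term $i=1$ is $O(1/R)$. Hence we can fix $\delta$ and $R$ so that the right side of \eqref{eq:test} is negative for $c=|C|$. That side involves no derivatives of $c$. So it is still negative for a smooth $c$ close to $|C|$.
\end{proof}

\begin{lemma}\label{lem:threshold}
There is $\kappa_*\in[1,\sqrt2)$ such that $\mathcal I_\kappa\geq0$ if and only if $\kappa\leq\kappa_*$.
\end{lemma}

\begin{proof}
Taking $\theta$ as the variable in \eqref{eq:I}, we have
\[
\mathcal I_\kappa(\rho)=\int_\rr\big(\mu\,\rho_\theta^2+Q_\kappa\,\rho^2\big)\,d\theta,\qquad Q_\kappa:=\frac{S^2}\mu-\frac{\mu-|C|}2,\qquad\mu=\sqrt{\kappa^2+C^2}.
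\]
For fixed $\theta$, the quantities $\mu/\kappa$ and $S^2/(\kappa\mu)$ are nonincreasing in $\kappa$, while $(\mu-|C|)/\kappa=\kappa/(\mu+|C|)$ is nondecreasing. So $\mathcal I_\kappa(\rho)/\kappa$ is continuous and nonincreasing in $\kappa$ for any fixed function $\rho(\theta)$. It suffices to see that $\mathcal I_1\geq0$ and that $\mathcal I_{\sqrt2}$ takes a negative value.

The periodic function $Q_{\sqrt2}$ has mean at most $\frac1{2\sqrt2}-\frac12\big(\sqrt2-\frac2\pi\big)<0$. Hence $\mathcal I_{\sqrt2}$ is negative on a cutoff function that equals $1$ on a long interval.

For $\kappa=1$ we have $\mu\geq1$, $1/\mu\geq1-C^2/2$ and $\mu-|C|\leq1-C^2/2$. Therefore
\[
Q_1\geq\Big(1-\frac{C^2}2\Big)\Big(S^2-\frac12\Big)=\frac1{16}+E',\qquad E(\theta):=-\frac3{16}\sin2\theta+\frac1{64}\sin4\theta.
\]
Since $|E|<1/4$, integration by parts gives
\[
\mathcal I_1(\rho)\geq\int_\rr\Big\{(\rho_\theta-E\rho)^2+\Big(\frac1{16}-E^2\Big)\rho^2\Big\}\,d\theta\geq0.\qedhere
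\]
\end{proof}

We can now prove our main result.

\begin{theorem}\label{th:main}
A complete, connected, oriented, area-stationary $C^2$ surface $\Sg$ immersed in $E(1,1)$ is stable if and only if it is a left translate of one of the following:
\begin{itemize}
\item[(i)] the plane $z=0$ or a surface $\mon_\gamma$;
\item[(ii)] the surface $\pla$;
\item[(iii)] a surface $\Sg_\theta$;
\item[(iv)] a helicoid $\hel_\kappa$ with $0<\kappa\leq\kappa_*$.
\end{itemize}
In that case $\Sg$ is properly embedded, and any $C^1$ variation satisfies $A(r)\geq A(0)$ for small $r$.
\end{theorem}

\begin{proof}
If $\Sg_0=\emptyset$ we apply Proposition~\ref{prop:regular}. Otherwise, by Theorems~\ref{th:structure} and \ref{th:stationary}, the surface is a left translate of $\pla$, $\Sg_\theta$ or $\hel_\kappa$. The helicoids are covered by Proposition~\ref{prop:hel} and Lemmas~\ref{lem:threshold} and \ref{lem:cal}. The surfaces $\pla=\{x=-e^zy\}$ and $\Sg_{\pi/2}=\{x=-e^{2z}y\}$ are area-minimizing by Lemma~\ref{lem:graph}.

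It remains to treat $\Sg_\theta$ with $|\theta|<\pi/2$. We take $u=e^{-Cs}$ on the component $s>0$ and $u=e^{Cs}$ on the component $s<0$. In both cases $\psi[u]=-1$ at $s=0$, and \eqref{eq:psi} gives
\[
|\psi[u]+1|\leq\frac{|\mu|}C\,\big(1-e^{-C|s|}\big)<1.
\]
Moreover $\Lambda=0$, so \eqref{eq:hill} is $\ddot\rho=S^2\rho$. The solution with $\rho(0)=1$ and $\dot\rho(0)=0$ is positive on $\rr$. We conclude by Proposition~\ref{prop:local} and Lemma~\ref{lem:cal}.
\end{proof}

\section{Area-minimizing surfaces}\label{sec:min}

We finish by discussing which of the stable surfaces minimize area globally.

\begin{theorem}\label{th:min}
The planes $z=\text{constant}$, the surfaces $\mon_\gamma$ and the surface $\pla$ are area-minimizing. The surface $\Sg_\theta$ is area-minimizing if $\theta$ is monotone or $|\theta|\leq\pi/6$. No helicoid $\hel_\kappa$ is area-minimizing.
\end{theorem}

\begin{proof}
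The first assertion and the case of $\Sg_{\pi/2}$ have already been proved.

\emph{Case 1: $\theta$ is monotone and $|\theta|<\pi/2$.} The isometry $\Psi$ transforms $\Sg_\theta$ into the surface associated to $\eps\mapsto\theta(-\eps)$. So we may assume $\theta'\leq0$. By \eqref{eq:absing}, the derivatives $b'$ and $k'$ are nonnegative and do not vanish together. The rulings project under $\pi$ to the half-lines $\xi=2b(\eps)+k(\eps)w$. Hence $\Sg_\theta$ is a graph over the set $\{\xi_-(w)<\xi<\xi_+(w)\}$, where $\xi_\pm$ are the limits of these functions as $\eps\to\pm\infty$. Each limit is affine or infinite, so the set is convex and Lemma~\ref{lem:graph} applies.

\emph{Case 2: $|\theta|\leq\pi/6$.} The curve $\pi\circ\Ga$ has velocity $w\,(C,S)$. So it is the graph of a function of $\xi$ with slope at most $1/\sqrt3$ in absolute value. This function tends to $0$ at any finite endpoint of its interval of definition, because $\eps$ ranges over $\rr$. Let $R$ be the open region between the graph and $\{w=0\}$.

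The half-rulings $s>0$ project to the normal segments from the graph to $\{w=0\}$, with direction $(S,-C)$. These segments lie in $R$. They are pairwise disjoint, since both of their endpoints depend monotonically on $\eps$ by \eqref{eq:absing}. By the slope bound, any point of $R$ has a nearest point on the graph, and so it lies on the segment issuing from that point. Define $\phi$ as minus the distance to the graph on $R$, and as zero on the rest of the half-plane. Then $\phi$ is $1$-Lipschitz, and $\nabla\phi=(-S,C)$ along each segment.

Thus the divergence free field $\sigma^+:=\sigma_\phi$ equals $\nu_h=W$ on the part $s>0$ of $\Sg_\theta$, and is continuous there. It vanishes near the part $s<0$, which projects to the upward normal rays, outside $\overline R$. By means of $\Psi$ we get a divergence free field $\sigma^-$ that equals $\nu_h=-W$ on the part $s<0$ and vanishes near the part $s>0$. Where both fields are nonzero,
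\[
|\sigma^++\sigma^-|=|W_{\theta_1}-W_{\theta_2}|\leq2\sin(\pi/6)=1,
\]
for some values $\theta_1,\theta_2$ of $\theta$. So $\sigma^++\sigma^-$ is a calibration of $\Sg_\theta$ in $G$.

\emph{Case 3: the helicoids.} If $\hel_\kappa=\ptl\Om$ were area-minimizing, comparison with $\Om-B$ would give $A(\hel_\kappa\cap B)\leq A(\ptl B)$ for every open coordinate box $B$. Fix $z_1>0$ with $\kappa\cosh z_1\geq2\sqrt{\kappa^2+1}$. Where $C>0$ and $z>z_1$, equation \eqref{eq:vhel} shows that the area element satisfies
\[
v\,d\eps\,ds=\frac{\kappa\cosh z-\mu}{\mu\,C^3}\,d\theta\,dz\geq\sqrt{1+k^2}\,|dk|\,dz.
\]
For large $R$ consider the part of $\hel_\kappa$ where $z_1<z<z_1+1$, $|k|<R$, and $|\theta-2\pi j|<\pi/2$ for some integer $j$ with $|j|\leq R$. Its area is at least $R^3$. It lies in a box $B=\{|x|<MR,\ |y|<MR,\ z_1<z<z_1+1\}$, with $M$ independent of $R$. Since $A(\ptl B)=O(R^2)$, we reach a contradiction.
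\end{proof}

\begin{remark}
The rulings of $\Sg_\theta$ are all sub-Riemannian geodesics only when $\theta$ is a constant multiple of $\pi/2$. Any other smooth monotone function with $|\theta'|\leq|\cos\theta|$ gives an area-minimizing counterexample to (Q1). Questions (Q2) and (Q3) are answered by Proposition~\ref{prop:regular}.
\end{remark}

\end{document}
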